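\documentclass[reqno,11pt]{amsproc}
\usepackage{amsmath,amssymb,mathtools,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\st}{\le_{\mathrm{st}}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\wh}{\widehat}
\newcommand{\newterm}[1]{\textbf{#1}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\df}{def}
\setlist[enumerate]{label=(\alph*),itemsep=4pt,topsep=5pt}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt,topsep=5pt}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
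\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Exact criteria for catalytic and asymptotic orders]{Exact criteria for the catalytic and asymptotic\\ stochastic orders in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the catalytic stochastic order of Aubrun and Nechita exactly, in every finite dimension and for every closed convex cone. Given random vectors $X$ and $Y$ with finite moment-generating functions, we give a necessary and sufficient condition for the existence of an independent $Z$ of the same kind such that $Y+Z$ dominates $X+Z$. Earlier criteria in higher dimensions assumed bounded variables and decided only generic pairs. Our criterion also determines how light the tails of $Z$ can be. Under regularity assumptions, it is equivalent to dominance of the associated random walks up to a superexponentially small error.

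The proof rests on a local-global principle for positivity in modules of measures. This principle also gives exact criteria for the multivariate convex order and for the Blackwell order on experiments with any finite number of states.

For finitely supported laws on the line, we characterize asymptotic dominance without any error term or genericity assumption. It follows that the set of vectors which are multiple-copy majorized by a given positive probability vector is convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two random vectors $X$ and $Y$ which are incomparable in the stochastic order may become comparable when independent summands are added. In the \emph{catalytic} order, one adds the same noise $Z$ to both. In the \emph{asymptotic} order, one compares the sums $S_n^X$ and $S_n^Y$ of $n$ independent copies. The basic problem is to read off these relations from the moment-generating functions. Throughout, we write
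\[
M_X(t)\coloneqq\E[e^{\ip tX}],\qquad \Delta\coloneqq M_Y-M_X,
\]
and $\st$ is the stochastic preorder induced by a closed convex cone $K\subseteq\R^d$.

Our starting point is the following theorem. It is due to Aubrun and Nechita~\cite{AN} for $d=1$ and to Fritz in general, who proved it for topological abelian groups with an order unit.

\begin{thm}[{\cite{Fritz}}]\label{old}
Let $K$ have nonempty interior, and let $X$ and $Y$ be bounded. Suppose that every $t\ne0$ which is nonnegative on $K$ satisfies $\Delta(t)>0>\Delta(-t)$ and
\[
\E\ip tX<\E\ip tY,\qquad \max\ip tX<\max\ip tY,\qquad \min\ip tX<\min\ip tY.
\]
Then $X+Z\st Y+Z$ for some bounded independent $Z$, and $S_n^X\st S_n^Y$ for all large $n$. Either conclusion implies the non-strict versions of the inequalities.
\end{thm}

This leaves open what happens when one of the inequalities is an equality, which is the case for any two laws with the same support. It also excludes unbounded laws, such as Gaussian and Poisson laws. In fact, Aubrun and Nechita originally defined the catalytic order on the class of \newterm{exponentially integrable} laws, those with $M_X$ finite everywhere, with the catalyst taken from the same class~\cite[Section~3]{AN}. They determined its topological closure for $d=1$.

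Our main result determines the order itself, in all dimensions. For a face $\Phi$ of $K$, let $\Phi^\perp$ be the set of linear functionals which vanish on $\Phi$, and let $\Phi^+$ be the set of those which are nonnegative on $\Phi$ without vanishing identically there.

\begin{thm}\label{intro_main}
Let $K\subseteq\R^d$ be any closed convex cone, and let $X$ and $Y$ be exponentially integrable. Consider the following conditions:
\begin{enumerate}[label=(\roman*)]
\item There is an exponentially integrable independent $Z$ with $X+Z\st Y+Z$.
\item For every $R>0$ and all sufficiently large $n$, every closed upset $U$ satisfies
\[
\P[S_n^X\in U]\le\P[S_n^Y\in U]+e^{-Rn}.
\]
\item There is a face $\Phi$ of $K$ such that
\begin{equation}\label{crit}
\begin{aligned}
&\Delta(t)>0 &&\text{for } t\in\Phi^+,\\
&\Delta(t)<0 &&\text{for } t\in-\Phi^+,\\
&\Delta(t)=0\ \text{ and }\ \partial_\lambda\Delta(t)>0 &&\text{for } t\in\Phi^\perp,\ \lambda\in\Phi^+.
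\end{aligned}
\end{equation}
\end{enumerate}
Then (i) and (iii) are equivalent. They are also equivalent to (ii) if $K$ is semialgebraic and each of $X$ and $Y$ has a bounded density whose support lies in no half-space.
\end{thm}

The face $\Phi$ is necessarily the one containing $\E Y-\E X$ in its relative interior. No condition on maxima or minima appears. Example~\ref{sharp} shows that an unbounded catalyst may be needed even for finitely supported $X$ and $Y$, and that the error term in (ii) cannot be dropped.

We prove the equivalence of (i) and (iii) more generally for moment-generating functions that are finite on a given open convex neighbourhood of zero. This determines the optimal exponential tails of the catalyst. At the other extreme, Pomatto, Strack and Tamuz~\cite{PST} showed for $d=1$ that $\E X<\E Y$ suffices if heavy tails are allowed. We give the exact form of their theorem in $\R^d$ as well.

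The same method applies to other orders. For the Blackwell order, the known large-sample and catalytic criteria of Mu, Pomatto, Strack and Tamuz~\cite{MPST}, of Farooq, Fritz, Haapasalo and Tomamichel~\cite{FFHT} and of Haapasalo~\cite{Haapasalo} assume bounded likelihood ratios and have the same gap between strict and non-strict inequalities as Theorem~\ref{old}. An exact criterion is known for ordinary majorization, by the theorem of Klimesh~\cite{Klimesh} and Turgut~\cite{Turgut}, where the catalyst is even finite. We obtain an exact catalytic criterion for any finite number of states, in the class of experiments with exponentially integrable log-likelihood ratios, and another one for the convex order on $\R^d$.

The asymptotic order without error term is strictly stronger than the catalytic one, as Feng, Duan and Ying observed for majorization~\cite{FDY}. For finitely supported laws on $\R$, we identify the additional obstruction, which is arithmetic. Here is a consequence for majorization $\prec$. The convexity question is recorded as open in~\cite[Section~4]{AN}.

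\begin{thm}\label{intro_maj}
Let $y\in\R^d$ be a probability vector with positive entries. Let $M_d(y)$ be the set of probability vectors $x\in\R^d$ with $x^{\otimes n}\prec y^{\otimes n}$ for some $n\ge1$. Then $M_d(y)$ is convex, and every $x\in M_d(y)$ satisfies $x^{\otimes n}\prec y^{\otimes n}$ for all large $n$.
\end{thm}

We do not treat infinite-dimensional groups. For $d\ge2$, we also leave open the non-generic cases with a bounded catalyst, and those of the asymptotic order without error term.

\subsection*{Summary}

\begin{itemize}
\item Section~\ref{sec_meas} introduces an algebra of measures and proves an approximation lemma and a division lemma for it.
\item Section~\ref{sec_order} collects the facts that we need on faces and on the stochastic preorder.
\item Section~\ref{sec_lg} proves the local-global principle, Theorem~\ref{lg}. It plays the role that the \emph{Vergleichsstellensatz} of~\cite{VSS} plays in~\cite{Fritz}.
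\item Sections~\ref{sec_cat} and~\ref{sec_asym} prove the catalytic and asymptotic parts of Theorem~\ref{intro_main}, as Theorems~\ref{main} and~\ref{asym}.
\item Section~\ref{sec_other} treats the convex order and the Blackwell order.
\item Section~\ref{sec_finite} treats finitely supported laws and proves Theorem~\ref{intro_maj}.
\end{itemize}

\section{Measures with exponential moments}\label{sec_meas}

Fix an open convex set $\Omega\subseteq\R^d$ containing $0$.

\begin{defn}
$\A=\A(\Omega)$ is the space of finite signed Borel measures $a$ on $\R^d$ with $\int e^{\ip tx}\,d|a|(x)<\infty$ for all $t\in\Omega$. The \newterm{transform} of $a$ is
\[
\wh a(t)\coloneqq\int e^{\ip tx}\,da(x)\qquad(t\in\Omega).
\]
A random vector is \newterm{$\Omega$-integrable} if its law lies in $\A$.
\end{defn}

For nonempty compact convex $C\subseteq\Omega$, put
\[
h_C(x)\coloneqq\max_{t\in C}\ip tx,\qquad \|a\|_C\coloneqq\int e^{h_C}\,d|a|.
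\]
This norm is finite because $C$ lies in a polytope inside $\Omega$. It is submultiplicative under convolution, increases with $C$, and bounds $|\wh a|$ on $C$. The convolution algebra $\A$ is complete with respect to these norms. For a finite-dimensional Euclidean space $E$, the same notation applies to the $\A$-module $\A\otimes E$ of $E$-valued measures. We identify absolutely continuous measures with their densities.

Let $P:\R^d\to E$ be a polynomial map, $\sigma\in\A$ and $V\in\A\otimes E$. Analytic continuation to $i\R^d$ and Fourier inversion show that
\begin{equation}\label{test}
\wh\sigma=\ip P{\wh V}\quad\Longrightarrow\quad\int f\,d\sigma=\int\ip{P(\partial)f}{dV}
\end{equation}
for all $f\in C_c^\infty$. By cutting off, this extends to smooth $f$ whose derivatives of orders $0,\dots,\deg P$ are integrable against $|\sigma|+|V|$. For $P(t)=t$, it says that $\sigma=-\dv V$.

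Transforms are analytic, so there are no cut-off functions among them. The following lemma is a substitute.

\begin{lem}\label{cutoff}
Let $C\subseteq C'\subseteq\Omega$ be nonempty compact convex sets, and let $\varphi:C'\to\R$ be continuous and zero on $C$. For every $\eta>0$ there is $a\in\A$ with $\|a\|_C<\eta$ and $|\wh a-\varphi|<\eta$ on $C'$.
\end{lem}

\begin{proof}
Let $J$ be the set of continuous functions on $C'$ which admit such an $a$ for every $\eta$. It is a uniformly closed subspace. Convolving with $\delta_x$ shows that it is stable under multiplication by $t\mapsto e^{\ip tx}$. By the Stone--Weierstrass theorem, $J$ is a closed ideal. It therefore contains every function that vanishes on its common zero set, and it suffices to show that no $t_0\in C'\setminus C$ is a common zero.

Choose $x$ and $c$ with $h_C(x)<c<\ip{t_0}x$, and put $w\coloneqq e^{-c}\delta_x$. Then $\|w\|_C<1<\wh w(t_0)$. Using the convolution exponential, define
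\[
a_N\coloneqq(w-\delta_0)\ast\big(\delta_0-\exp(-w^{\ast N})\big).
\]
Then $\|a_N\|_C\le2(\exp(\|w\|_C^N)-1)\to0$. Moreover, $\wh a_N=(\wh w-1)(1-e^{-\wh w^N})$ converges uniformly on $C'$ to $(\wh w-1)_+$. This function therefore lies in $J$, and it does not vanish at $t_0$.
\end{proof}

Given a coupling of integrable $X$ and $Y$, put $D\coloneqq Y-X$. The \newterm{flux} of the coupling is the finite vector measure
\[
V\coloneqq\E\Big[D\int_0^1\delta_{X+sD}\,ds\Big].
\]
By the fundamental theorem of calculus, $-\dv V$ is the law of $Y$ minus the law of $X$. If $X$ and $Y$ are $\Omega$-integrable, then $V\in\A\otimes\R^d$ and
\begin{equation}\label{flux}
\Delta(t)=\ip t{\wh V(t)},\qquad \wh V(t)=\E[w(t)D],\qquad w(t)\coloneqq\int_0^1e^{\ip t{X+sD}}\,ds.
\end{equation}
Indeed $D$ has all moments, while $w(t)\le e^{\ip tX}+e^{\ip tY}$ lies in $L^p$ for some $p>1$.

\begin{lem}\label{division}
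Let $L\subseteq\R^d$ be a subspace and $t_0\in\Omega$. If $\sigma\in\A$ and $\wh\sigma$ vanishes on $\Omega\cap(t_0+L^\perp)$, then
\[
\wh\sigma(t)=\ip{t-t_0}{\wh V(t)}
\]
for some $V\in\A\otimes L$. Every such $V$ satisfies $\wh V=\nabla\wh\sigma$ on $\Omega\cap(t_0+L^\perp)$.
\end{lem}

\begin{proof}
Multiplying by $e^{\ip{t_0}x}$ and translating $\Omega$, we may assume $t_0=0$. By uniqueness of Laplace transforms, the positive and negative parts of $\sigma$ have the same image in $\R^d/L$. Unless $\sigma=0$, we may normalize them to probability measures and couple them over this common image. Then $D\in L$, and the flux is as required. The last claim follows by differentiation, since all partial derivatives of $\wh V$ take values in $L$.
\end{proof}

\section{Cones and the stochastic preorder}\label{sec_order}

Let $K\subseteq\R^d$ be a closed convex cone. A \newterm{face} is a nonempty convex subcone $\Phi$ such that $v,w\in K$ and $v+w\in\Phi$ imply $v,w\in\Phi$. We use the following standard facts~\cite{Rockafellar}. If $L$ is the span of $\Phi$, then $\Phi=K\cap L$. The relative interiors of the faces partition $K$, and
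\begin{equation}\label{ri}
\ri\Phi=\{v\in L\mid\ip\lambda v>0\ \ \forall\lambda\in\Phi^+\}.
\end{equation}
For $\lambda\in\Phi^+$, the set $\Phi\cap\lambda^\perp$ is a face of $K$ of smaller dimension than $\Phi$.

\begin{lem}\label{face}
Let $D$ be a $K$-valued random vector, and let $\Phi$ be a face of least dimension containing $D$ almost surely. Then $\E[wD]\in\ri\Phi$ for every random variable $w>0$ such that $wD$ is integrable.
\end{lem}

\begin{proof}
Otherwise \eqref{ri} gives $\lambda\in\Phi^+$ with $\E[w\ip\lambda D]=0$, so that $D\in\Phi\cap\lambda^\perp$ almost surely.
\end{proof}

An \newterm{upset} is a set $U$ with $U+K\subseteq U$. The \newterm{defect} of a pair of random vectors is
\begin{equation}\label{strassen}
\df(X,Y)\coloneqq\sup_{U\text{ closed upset}}\big(\P[X\in U]-\P[Y\in U]\big)=\min_{\text{couplings}}\P[Y-X\notin K],
\end{equation}
where the equality is Strassen's theorem~\cite[Theorem~11]{Strassen}. We write $X\st Y$ if the defect is zero.

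\begin{lem}\label{positive_flux}
Let $\sigma$ be a finite signed measure with $\sigma=-\dv V$, where $V:\R^d\to K$ is integrable. Then $\sigma(U)\ge0$ for every closed upset $U$.
\end{lem}

\begin{proof}
The functions $f_k\coloneqq(1-k\dist(\cdot,U))_+$ are bounded, Lipschitz and increasing along $K$. Any mollification $f$ of $f_k$ satisfies $\int f\,d\sigma=\int\ip{\nabla f}V\ge0$. Hence $\int f_k\,d\sigma\ge0$, and we let $k\to\infty$.
\end{proof}

\section{A local-global principle for positivity}\label{sec_lg}

By Lemma~\ref{positive_flux}, finding a catalyst is a matter of solving a linear equation subject to a cone constraint. The following theorem reduces such problems to one finite-dimensional problem for each $t\in\Omega$. An open convex cone is a nonempty open convex set stable under positive scalars. It may be the whole space.

\begin{thm}\label{lg}
Let $\Gamma\subseteq E$ be an open convex cone, and let $\mathcal S\subseteq\A\otimes E$ be a coset of a closed submodule. The following are equivalent:
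\begin{enumerate}
\item For every $t\in\Omega$ there is $V\in\mathcal S$ with $\wh V(t)\in\Gamma$.
\item There is $V\in\mathcal S$ with $\wh V(t)\in\Gamma$ for every $t\in\Omega$.
\item There are $V\in\mathcal S$ and a log-concave probability density $\tau\in\A$ with $(V\ast\tau)(x)\in\Gamma$ for every $x\in\R^d$.
\end{enumerate}
Every $V$ as in (b) can be used in (c).
\end{thm}

This is an analytic counterpart of the theorem of Einsiedler, Mouat and Tuncel~\cite{EMT} on positive elements in modules over polynomial rings. Their criterion involves conditions at infinity, which are absent here. The proof of (a)$\Rightarrow$(b) follows the pattern of Carleman's approximation theorem. Scalar one-dimensional relatives of (b)$\Rightarrow$(c), under additional hypotheses, appear in~\cite{DE,KV}, and in~\cite{MAS}, where the multiplier is a wide truncated Gaussian. We replace the Gaussian by a density whose logarithm becomes flat as rapidly as the problem requires.

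\begin{lem}\label{flat}
Let $r:\Omega\to(0,\infty)$ be continuous. There is a bounded, strictly positive, log-concave probability density $\tau\in\A$ such that for every $x\in\R^d$ there is $t\in\Omega$ with
\begin{equation}\label{flat_eq}
\left|\frac{\tau(x-y)}{\tau(x)}-e^{\ip ty}\right|\le r(t)\,|y|\,e^{\ip ty}\qquad\forall y\in\R^d.
\end{equation}
\end{lem}

\begin{proof}
We may assume $r(t)\le\min(1,\frac12\dist(t,\R^d\setminus\Omega))$. Then
\[
\ell(s)\coloneqq\sup\{2/r(t)^2\mid t\in\Omega,\ |s-t|\le r(t)\}
\]
is bounded on compact subsets of $\Omega$, because the relevant $t$ also stay in a compact subset.

We first construct a smooth convex $\Psi$ on $\Omega$ with $\nabla^2\Psi\ge\ell I$. Take compact convex sets $C_j\subseteq\operatorname{int}C_{j+1}$ exhausting $\Omega$. Choose smooth convex $\psi_j\ge0$ which vanish on $C_j$ and are at least $1$ outside $C_{j+1}$, for example by mollifying a large multiple of $(\dist(\cdot,C_j)-\eps)_+$ for small $\eps$. The locally finite sum $\psi(t)\coloneqq|t|^2+\sum_j\psi_j(t)$ has compact sublevel sets in $\Omega$ and satisfies $\nabla^2\psi\ge I$. Put $\Psi\coloneqq\kappa\circ\psi$, where $\kappa$ is smooth and convex and grows so fast that $\kappa'\ge1$ and $\kappa'\circ\psi\ge\ell$. Then $\nabla^2\Psi\ge\ell I$, and $\Psi$ minus any linear function has compact sublevel sets.

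Define
\[
U(x)\coloneqq\max_{s\in\Omega}\big(\ip sx-\Psi(s)\big).
\]
Letting $s$ range over a small ball around $t\in\Omega$ gives $U(x)\ge\ip tx+\eps|x|-c$, with $\eps>0$ and $c$ depending on $t$. Thus $e^{-U}$ is bounded and lies in $\A$. Let $\tau$ be its normalization.

Fix $x$, and let $t$ be the maximizer, so that $\nabla\Psi(t)=x$. Then $\tau(x-y)/\tau(x)=e^{\ip ty-b(y)}$, where
\[
b(y)\coloneqq\max_{s\in\Omega}\big(-\ip{s-t}y-B(s)\big)\ge0,\qquad B(s)\coloneqq\Psi(s)-\Psi(t)-\ip x{s-t}\ge0.
\]
The Hessian bound gives $B(s)\ge1$ for $|s-t|=r(t)$. By convexity, $B(s)\ge|s-t|/r(t)$ for $|s-t|\ge r(t)$. If $r(t)|y|\le1$, then these $s$ contribute nothing positive to the maximum, and so $b(y)\le r(t)|y|$. It follows that $0\le1-e^{-b(y)}\le r(t)|y|$ for all $y$, which is \eqref{flat_eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lg}]
Assume (a). Say that $V$ is \emph{good} on a set if $\wh V$ maps that set into $\Gamma$.

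Let $C\subseteq\Omega$ be compact. There are $W_1,\dots,W_k\in\mathcal S$ and a continuous partition of unity $\varphi_1,\dots,\varphi_k$ on $C$ such that $W_i$ is good on the support of $\varphi_i$. By convexity, $\sum_i\varphi_i\wh W_i$ maps $C$ into $\Gamma$. By Stone--Weierstrass, we can approximate each $\varphi_i$ uniformly on $C$ by some $\wh a_i$. For a close enough approximation, the element $W_1+\sum_{i\ge2}a_i\ast(W_i-W_1)$ of $\mathcal S$ is good on $C$.

Now take an exhaustion $(C_j)_{j\ge1}$ as in the previous proof. We construct $V_j\in\mathcal S$, good on $C_j$, such that
\begin{equation}\label{cauchy}
\|V_{j+1}-V_j\|_{C_j}\le2^{-j-1}\min_{i\le j}\eta_i,\qquad\eta_i\coloneqq\min\big(1,\dist(\wh V_i(C_i),E\setminus\Gamma)\big)>0.
\end{equation}
Given $V_j$, choose $W\in\mathcal S$ good on $C_{j+1}$. Choose a continuous $\varphi:C_{j+1}\to[0,1]$ which is $0$ on $C_j$ and $1$ on the disjoint compact set where $V_j$ is not good. Then $\wh V_j+\varphi\,(\wh W-\wh V_j)$ maps $C_{j+1}$ into $\Gamma$. Apply Lemma~\ref{cutoff} to $\varphi$ and put
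\[
V_{j+1}\coloneqq V_j+a\ast(W-V_j).
\]
If the tolerance in that lemma is small enough, then $V_{j+1}$ is good on $C_{j+1}$ and \eqref{cauchy} holds. The sequence converges to some $V\in\mathcal S$ with $|\wh V-\wh V_i|\le\eta_i/2$ on $C_i$. Hence $V$ is good on $\Omega$, which is (b).

Given $V$ as in (b), choose a continuous $r>0$ with
\[
r(t)\int|y|e^{\ip ty}\,d|V|(y)<\dist(\wh V(t),E\setminus\Gamma),
\]
and take $\tau$ from Lemma~\ref{flat}. Integrating \eqref{flat_eq} shows that $(V\ast\tau)(x)/\tau(x)$ is closer to $\wh V(t)$ than any point outside $\Gamma$ is. This proves (c).

Finally, (c) implies $\wh\tau(t)\wh V(t)=\int e^{\ip tx}(V\ast\tau)(x)\,dx\in\Gamma$, and hence (a).
\end{proof}

We will use the theorem in the following form.

\begin{cor}\label{solve}
Let $\Gamma\subseteq E$ be an open convex cone and $P:\R^d\to E$ a polynomial map. Suppose that $\Delta=\ip P{\wh V_0}$ for some $V_0\in\A\otimes E$, and that the following hold for every $t\in\Omega$:
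\begin{enumerate}
\item If $P(t)\ne0$, then $\Delta(t)=\ip{P(t)}v$ for some $v\in\Gamma$.
\item If $P(t)=0$, then $\wh V_0(t)+s(t)\in\Gamma$ for some polynomial map $s$ with $\ip Ps\equiv0$.
\end{enumerate}
Then there are $V\in\A\otimes E$ with $\Delta=\ip P{\wh V}$ and a log-concave probability density $\tau\in\A$ such that $\wh V$ and $V\ast\tau$ take all their values in $\Gamma$.
\end{cor}

\begin{proof}
A polynomial $s$ as in (b) also exists in case (a). Indeed, choose $e$ with $\ip{P(t)}e=1$, put $u\coloneqq v-\wh V_0(t)$, and take $s(z)\coloneqq\ip{P(z)}eu-\ip{P(z)}ue$. Then $s(t)=u$.

In both cases, $z\mapsto s(z)e^{|z|^2-|t|^2}$ is the transform of a combination of derivatives of a Gaussian. Adding it to $V_0$ verifies Theorem~\ref{lg}(a) for $\mathcal S\coloneqq\{V\mid\ip P{\wh V}=\Delta\}$.
\end{proof}

Condition (a) is only a sign condition. The image of $\Gamma$ under a nonzero functional is $(0,\infty)$, $(-\infty,0)$ or $\R$, according as the functional is nonnegative on $\Gamma$, nonpositive on $\Gamma$, or neither.

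\section{Catalytic comparison of random vectors}\label{sec_cat}

From now on, $\mu$ and $\nu$ are the laws of $X$ and $Y$, and $Z$ is always independent of both.

\begin{thm}\label{main}
Let $K\subseteq\R^d$ be a closed convex cone, and let $X$ and $Y$ be $\Omega$-integrable. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item There is an $\Omega$-integrable $Z$ with $X+Z\st Y+Z$.
\item There is such a $Z$ with a log-concave density.
\item There is a face $\Phi$ of $K$ such that \eqref{crit} holds, with $t$ restricted to $\Omega$.
\end{enumerate}
In this case, $\E Y-\E X\in\ri\Phi$.
\end{thm}

\begin{proof}
Assume (i). By \eqref{strassen}, we can couple $X+Z$ and $Y+Z$ so that their difference $D$ lies in $K$. Let $\Phi$ be as in Lemma~\ref{face}, and let $V$ be the flux. By \eqref{flux},
\[
M_Z(t)\Delta(t)=\ip t{\wh V(t)},\qquad\wh V(t)\in\ri\Phi\qquad(t\in\Omega).
\]
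This gives the required signs and zeros of $\Delta$. For $t\in\Omega\cap\Phi^\perp$, differentiation gives $M_Z(t)\nabla\Delta(t)=\wh V(t)$, and (iii) follows from \eqref{ri}.

Assume (iii), and let $L$ be the span of $\Phi$. Lemma~\ref{division} gives $V_0\in\A\otimes L$ with $\Delta(t)=\ip t{\wh V_0(t)}$. For $t\in\Omega\cap L^\perp$ we have $\wh V_0(t)=\nabla\Delta(t)$, and this lies in $\ri\Phi$ by \eqref{crit} and \eqref{ri}. The case $t=0$ is the final claim of the theorem.

We apply Corollary~\ref{solve} with $E=L$, with $\Gamma=\ri\Phi$, and with $P$ the orthogonal projection onto $L$. Its condition (a) is given by the first two lines of \eqref{crit}, and its condition (b) holds with $s=0$. We obtain
\[
(\nu-\mu)\ast\tau=-\dv(V\ast\tau),
\]
where $V\ast\tau$ is $K$-valued. By Lemma~\ref{positive_flux}, a variable $Z$ with density $\tau$ satisfies (ii). Clearly (ii) implies (i).
\end{proof}

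\begin{ex}
Let $K=\R_+$ and $\mu\ne\nu$. The criterion says that $\Delta(t)/t$, extended continuously to $t=0$, is positive on $\Omega$. So if $X$ and $Y$ are exponentially integrable and $\E X<\E Y$, then the largest open interval around $0$ on which $M_Z$ can be finite extends to the nearest nonzero root of $\Delta$ on each side.

Now let $K=\R_+^2$, and suppose $\E X_1<\E Y_1$ and $\E X_2=\E Y_2$. The criterion says that $\Delta(t)/t_1$ extends to a positive continuous function on $\Omega$. This constrains $\Delta(t)$ also when $t_1t_2<0$, although $x\mapsto e^{\ip tx}$ is then neither increasing nor decreasing. Thus an equality in Theorem~\ref{old} brings new inequalities into play.
\end{ex}

For completeness, we also determine what happens when $Z$ is unrestricted. The geometric series in the proof is the device of Ruzsa and Sz\'ekely~\cite{RS}, used in~\cite{PST} for $d=1$.

\begin{thm}\label{integrable}
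Suppose that $K\cap(-K)=\{0\}$. Let $X$ and $Y$ be integrable, and put $m\coloneqq\E Y-\E X$. There is a random vector $Z$ with $X+Z\st Y+Z$ if and only if $m\in K$ and the characteristic functions of $X$ and $Y$ agree on a neighbourhood of zero in $\Phi^\perp$, where $\Phi$ is the face with $m\in\ri\Phi$.
\end{thm}

\begin{proof}
Given $Z$, couple $X+Z$ and $Y+Z$ with difference $D\in K$. If $\lambda$ is nonnegative on $K$, then
\[
\E\ip\lambda D=\int\big(\P[\ip\lambda{Y+Z}>c]-\P[\ip\lambda{X+Z}>c]\big)\,dc=\ip\lambda m.
\]
The second equality holds because the integrand is the convolution of the corresponding integrable function for $X$ and $Y$ with a probability measure. These $\lambda$ span $\R^d$, so $D$ is integrable with mean $m$. By Lemma~\ref{face}, $D\in\Phi$ almost surely. Hence the characteristic functions of $X+Z$ and $Y+Z$ agree on $\Phi^\perp$, and that of $Z$ can be cancelled near zero.

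Conversely, let $L$ be the span of $\Phi$. Let $\varphi$ be a Schwartz probability density whose Fourier transform is supported in the unit ball. Let $k$ be a real Schwartz function whose Fourier transform is $1$ on that ball. Write $\varphi_R$ and $k_R$ for their mass-preserving dilates by $R$, so that $k_R\ast\varphi_R=\varphi_R$.

After adding noise with density $\varphi_R$ for large $R$, we may assume that $X$ and $Y$ have the same law modulo $L$. A coupling with $D\in L$ then has a finite $L$-valued flux $V$ of total mass $m$. Choose $\eta>0$ such that $\Phi$ contains the closed $\eta$-ball around $m$ in $L$. By dominated convergence, $G\coloneqq(V-m\delta_0)\ast k_R$ has $L^1$-norm less than $\eta$ for large $R$. The finite measure $\psi\coloneqq\sum_{j\ge0}(|G|/\eta)^{\ast j}$ satisfies $|G|\ast\psi\le\eta\psi$. Therefore
\[
V\ast\varphi_R\ast\psi=(m\psi+G\ast\psi)\ast\varphi_R
\]
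is $\Phi$-valued. By Lemma~\ref{positive_flux}, the normalization of $\varphi_R\ast\psi$ is a catalyst.
\end{proof}

\section{Asymptotic comparison of unbounded random walks}\label{sec_asym}

In this section, $\Omega=\R^d$. We call a real sequence $(a_n)$ \newterm{negligible} if $|a_n|^{1/n}\to0$. The following result completes the proof of Theorem~\ref{intro_main}.

\begin{thm}\label{asym}
Let $X$ and $Y$ be exponentially integrable, and put $\eps_n\coloneqq\df(S_n^X,S_n^Y)$.
\begin{enumerate}
\item If $K$ is semialgebraic and $(\eps_n)$ is negligible, then \eqref{crit} holds for some face $\Phi$.
\item Suppose that \eqref{crit} holds for some face $\Phi$ and that neither law is supported in a half-space. If both laws have bounded densities, or if $\E Y-\E X$ is an interior point of $K$, then $(\eps_n)$ is negligible.
\end{enumerate}
\end{thm}

For (b), we interpolate linearly between the two laws and let the random walk itself play the role of $\tau$.

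\begin{lem}\label{llt}
Let $X$ and $Y$ be exponentially integrable with bounded densities. Let $\Phi$ be a face with span $L$, and suppose $\Delta(t)=\ip t{\wh V(t)}$ with $V\in\A\otimes L$. Let $R,b>0$ be such that
\[
\min(M_X(t),M_Y(t))>e^{Rb}\quad\text{for }|t|=b,\qquad\wh V(t)\in\ri\Phi\quad\text{for }|t|\le b.
\]
Then $\limsup_n\eps_n^{1/n}\le e^{-R}c_0$, where $c_0\coloneqq\max(\E e^{|X|},\E e^{|Y|})$.
\end{lem}

\begin{proof}
For $s\in[0,1]$ and $|t|\le b$, define the densities
\[
\rho_s\coloneqq(1-s)\mu+s\nu,\qquad q_{s,t}(x)\coloneqq e^{\ip tx}\rho_s(x)/\wh\rho_s(t).
\]
The family $(q_{s,t})$ is compact in $L^1$, bounded in $L^2$, and has uniformly bounded third moments. Its means $m_{s,t}$ and its positive definite covariances $\Sigma_{s,t}$ are continuous in $(s,t)$. Hence the centred characteristic functions $\chi_{s,t}$ satisfy the following bounds, with constants independent of $(s,t)$:
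\[
|\chi_{s,t}(\xi)|\le e^{-c|\xi|^2}\ \ (|\xi|\le\eta),\qquad|\chi_{s,t}(\xi)|\le\theta<1\ \ (|\xi|\ge\eta),\qquad\|\chi_{s,t}\|_2\le C.
\]
It follows that $\chi_{s,t}(\xi/\sqrt n)^n\to e^{-\ip\xi{\Sigma_{s,t}\xi}/2}$ in $L^1$, uniformly in $(s,t)$. By Fourier inversion, the functions $y\mapsto n^{d/2}q_{s,t}^{\ast n}(nm_{s,t}-y)$ are uniformly bounded for $n\ge2$. They converge to $c_{s,t}\coloneqq\det(2\pi\Sigma_{s,t})^{-1/2}$, uniformly in $(s,t)$ and locally uniformly in $y$.

Let $|x|\le Rn$ and $s\in[0,1]$. The function $\log\wh\rho_s(t)-\ip t{x/n}$ vanishes at $0$ and is positive for $|t|=b$. It therefore has a critical point $t$ in the ball, and there $nm_{s,t}=x$. Now $(V\ast\rho_s^{\ast n})(x)$ is a positive multiple of
\[
\int e^{\ip ty}n^{d/2}q_{s,t}^{\ast n}(x-y)\,dV(y)=c_{s,t}\wh V(t)+o(1),
\]
where the error lies in $L$ and is uniform in $s$ and $x$. So for large $n$, the function
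\[
V_n\coloneqq(n+1)\int_0^1V\ast\rho_s^{\ast n}\,ds
\]
takes values in $\Phi$ on the ball of radius $Rn$. Also,
\[
-\dv V_n=\int_0^1\frac{d}{ds}\rho_s^{\ast(n+1)}\,ds=\nu^{\ast(n+1)}-\mu^{\ast(n+1)}\eqqcolon\sigma_n.
\]
Choose a smooth $\zeta:\R^d\to[0,1]$ with $|\nabla\zeta|\le2$ which is $1$ for $|x|\le Rn-1$ and $0$ for $|x|\ge Rn$. Then
\[
\sigma_n=-\dv(\zeta V_n)+(1-\zeta)\sigma_n+\ip{\nabla\zeta}{V_n}.
\]
The first term is nonnegative on closed upsets by Lemma~\ref{positive_flux}. The other two are supported in $\{|x|\ge Rn-1\}$. By Markov's inequality with the weight $e^{|x|}$, their total variation is $O(ne^{-Rn}c_0^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
(b) The proof of Theorem~\ref{main} gives $V\in\A\otimes L$ with $\Delta(t)=\ip t{\wh V(t)}$ and $\wh V(t)\in\ri\Phi$ for all $t$. The assumption on the supports makes $\log M_X$ and $\log M_Y$ superlinear. Hence for every $R$ there is $b$ as in Lemma~\ref{llt}. This settles the case of bounded densities.

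In the other case, $\Phi=K$ has nonempty interior. Choose $u$ such that $K$ contains the unit ball around $u$, and let $W$ be independent and uniform on the unit ball. For $\eta>0$, put
\[
X'\coloneqq X+\eta(W+u),\qquad Y'\coloneqq Y+\eta(W-u).
\]
These variables have bounded densities. Since $X\st X'$ and $Y'\st Y$, passing to them can only increase $\eps_n$. We have $M_{Y'}(t)-M_{X'}(t)=\ip t{\wh{V'}(t)}$, where $V'\in\A\otimes\R^d$ has the transform
\[
\wh{V'}(t)=M_W(\eta t)\Big(e^{-\eta\ip tu}\wh V(t)-u\,M_X(t)\int_{-\eta}^\eta e^{s\ip tu}\,ds\Big).
\]
For fixed $R$ and $b$, Lemma~\ref{llt} applies to $X'$, $Y'$ and $V'$ once $\eta$ is small. Let $\eta\to0$ and then $R\to\infty$.

(a) Couple $S_n^X$ and $S_n^Y$ optimally in \eqref{strassen}. Let $D_n$ be their difference, and let $w_n(t)$ be the weight in \eqref{flux}, so that
\begin{equation}\label{power}
M_Y(t)^n-M_X(t)^n=\E[\ip t{D_n}w_n(t)].
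\end{equation}
Call a sequence of random variables $W_n\ge0$ \emph{moderate} if $\E W_n^p$ grows at most exponentially for each $p>0$. Products of moderate sequences are moderate. The sequences $|D_n|$, $w_n(t)$, $1/w_n(t)$ and $|\nabla w_n(t)|$ are moderate, since each is bounded by $\exp(c(|S_n^X|+|S_n^Y|))$ for some $c$. For moderate $T_n,W_n$ and $0<\theta\le1$, we have $\E[T_n^\theta W_n]^2\le(\E T_n)^\theta\,\E[T_n^\theta W_n^2]$, and so
\begin{equation}\label{moderate}
\E T_n\text{ negligible}\quad\Longrightarrow\quad\E[T_n^\theta W_n]\text{ negligible}.
\end{equation}

Taking for $T_n$ the indicator of $\{D_n\notin K\}$ shows that $\E\dist(D_n,K)$ is negligible. Let $\Phi$ be a face of least dimension for which $\E\dist(D_n,\Phi)$ is negligible. Let $D_n'$ be the point of $\Phi$ nearest to $D_n$, so that $|D_n'|\le|D_n|$.

We claim that for $\lambda\in\Phi^+$ and any $t$, the nonnegative sequence
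\[
a_n(\lambda,t)\coloneqq\E[\ip\lambda{D_n'}w_n(t)]
\]
is not negligible. Otherwise $\E\ip\lambda{D_n'}$ would be negligible by \eqref{moderate}. The \L{}ojasiewicz inequality~\cite[Corollary~2.6.7]{BCR}, applied on the unit sphere of the semialgebraic cone $\Phi$, gives $C$ and $\theta\in(0,1]$ with
\[
\dist(v,\Phi\cap\lambda^\perp)\le C\ip\lambda v^\theta|v|^{1-\theta}\qquad(v\in\Phi).
\]
Then \eqref{moderate} would make $\E\dist(D_n,\Phi\cap\lambda^\perp)$ negligible, contrary to the choice of $\Phi$.

By \eqref{moderate}, replacing $\ip t{D_n}$ by $\ip t{D_n'}$ in \eqref{power} causes a negligible error, and the same holds after differentiating in $t$. For $t\in\Phi^+$, the left-hand side of \eqref{power} is therefore $a_n(t,t)$ plus a negligible term, and the claim excludes $\Delta(t)\le0$. The case $t\in-\Phi^+$ is symmetric. For $t\in\Phi^\perp$, the left-hand side is negligible, which forces $\Delta(t)=0$. Differentiating at such a $t$ in a direction $\lambda\in\Phi^+$ shows that
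\[
nM_X(t)^{n-1}\partial_\lambda\Delta(t)-a_n(\lambda,t)
\]
is negligible. The claim now excludes $\partial_\lambda\Delta(t)\le0$.
\end{proof}

\begin{ex}\label{sharp}
Let $K=\R_+^2$ and
\[
\mu=\tfrac15\big(\delta_{(0,0)}+\delta_{(2,0)}+\delta_{(0,2)}+2\delta_{(2,2)}\big),\qquad\nu=\tfrac15\big(3\delta_{(1,1)}+\delta_{(3,1)}+\delta_{(1,3)}\big).
\]
Then
\[
5\Delta(t)=(e^{t_1+t_2}-1)\big((e^{t_1}-e^{t_2})^2+1\big),
\]
so \eqref{crit} holds with $\Phi=K$. Let $Z$ be any exponentially integrable catalyst. By \eqref{flux}, $G\coloneqq M_Z\Delta$ equals $t_1\wh V_1+t_2\wh V_2$ for positive measures $V_1$ and $V_2$. For $s\ge4$ and $j=0,1,2$, the point $z_j\coloneqq(s+j,s-j)$ has its coordinates in $[s/2,3s/2]$. Since $\wh V_1+\wh V_2$ is log-convex, we get $G(z_1)^2\le9G(z_0)G(z_2)$. But $\Delta(z_1)^2/(\Delta(z_0)\Delta(z_2))\to\infty$ as $s\to\infty$. Hence $\log M_Z$ has unbounded Hessian. In particular, $Z$ is neither bounded nor the sum of a bounded variable and an independent Gaussian.

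Now add an independent standard Gaussian to each of $X$ and $Y$. The resulting pair satisfies all assumptions and all three conditions of Theorem~\ref{intro_main}. Its random walks are nevertheless not ordered for any $n$. If they were, then $\frac1n\sum_{i=0}^{n-1}\mu^{\ast i}\ast\nu^{\ast(n-1-i)}$, convolved with a Gaussian, would be a catalyst for $\mu$ and $\nu$.
\end{ex}

\section{The convex order and the Blackwell order}\label{sec_other}

\subsection*{The convex order}

For integrable $X$ and $Y$, we write $X\cx Y$ if $\E f(X)\le\E f(Y)$ for all convex $f$. It suffices to test smooth convex $f$ with bounded first and second derivatives. Equivalently, there is a coupling with $\E[Y\mid X]=X$~\cite[Theorem~8]{Strassen}.

\begin{thm}\label{convex}
For $\Omega$-integrable $X$ and $Y$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item There is an $\Omega$-integrable $Z$ with $X+Z\cx Y+Z$.
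\item We have $\Delta\ge0$ on $\Omega$, the zero set of $\Delta$ is $\Omega\cap N$ for a linear subspace $N$, and the Hessian of $\Delta$ has kernel $N$ at each zero.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Take a martingale coupling $(X',X'+D)$ of $X+Z$ and $Y+Z$. Let $N$ be the space of functionals which vanish on $D$ almost surely. Taylor's formula gives
\[
M_Z(t)\Delta(t)=\ip t{B(t)t},\qquad B(t)\coloneqq\E\Big[DD^\top\int_0^1(1-s)e^{\ip t{X'+sD}}\,ds\Big].
\]
Each $B(t)$ is positive semidefinite with kernel $N$. For $t\in\Omega\cap N$, we have $M_Z(t)\nabla^2\Delta(t)=2B(t)$. This proves (ii).

Assume (ii), and put $L\coloneqq N^\perp$. Both $\Delta$ and $\nabla\Delta$ vanish on $\Omega\cap N$. Let $E$ be the space of symmetric matrices with range in $L$. Applying Lemma~\ref{division} twice and symmetrizing gives $V_0\in\A\otimes E$ with $\Delta(t)=\ip t{\wh V_0(t)t}$. On $\Omega\cap N$ we have $2\wh V_0=\nabla^2\Delta$, which is positive definite on $L$.

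Let $\Gamma\subseteq E$ consist of the matrices that are positive definite on $L$. Put $P(t)\coloneqq(\pi t)(\pi t)^\top$, where $\pi$ is the orthogonal projection onto $L$. Then Corollary~\ref{solve} applies, with $s=0$ in (b). If $Z$ has the resulting density $\tau$, then \eqref{test} gives
\[
\E f(Y+Z)-\E f(X+Z)=\int\ip{\nabla^2f}{V\ast\tau}\ge0
\]
for all convex test functions $f$ as above.
\end{proof}

\subsection*{The Blackwell order}

An \newterm{experiment} $\mathcal P$ is a tuple of mutually absolutely continuous probability measures on a standard Borel space, with densities $p_0,\dots,p_d$. Its \newterm{Hellinger transform} is
\[
H_{\mathcal P}(\alpha)\coloneqq\int\prod_{i=0}^dp_i^{\alpha_i}\qquad\Big(\alpha\in\R^{d+1},\ \sum_i\alpha_i=1\Big).
\]
We call $\mathcal P$ \newterm{light-tailed} if $H_{\mathcal P}$ is finite everywhere. This includes Gaussian shift experiments, Poisson experiments with positive means, and all experiments with bounded likelihood ratios. We write $\mathcal P\preceq\mathcal Q$ if a single Markov kernel maps the measures of $\mathcal Q$ to those of $\mathcal P$.

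Let $X\coloneqq(\log(p_i/p_0))_{i=1}^d$, distributed under $p_0$, and define $Y$ likewise from $\mathcal Q$. Then $H_{\mathcal P}(\alpha)=M_X(t)$ for $t=(\alpha_1,\dots,\alpha_d)$, so we regard $\Delta=H_{\mathcal Q}-H_{\mathcal P}$ as a function of $\alpha$. By Blackwell's theorem~\cite{Blackwell}, $\mathcal P\preceq\mathcal Q$ is equivalent to $e^X\cx e^Y$, with coordinatewise exponentials. Products of experiments correspond to independent sums.

The role of the faces is played by partitions of $\{0,\dots,d\}$ into blocks $B_1,\dots,B_r$. Given a partition, put $\beta_a\coloneqq\sum_{i\in B_a}\alpha_i$. We call $\beta$ a \emph{vertex} if it is a standard basis vector $e_a$.

\begin{thm}\label{blackwell}
Let $\mathcal P$ and $\mathcal Q$ be light-tailed experiments. There is a light-tailed $\mathcal R$ with $\mathcal P\otimes\mathcal R\preceq\mathcal Q\otimes\mathcal R$ if and only if there is a partition such that the following hold for all $\alpha$:
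\begin{enumerate}
\item If $\beta$ is not a vertex and has no negative entry, then $\Delta(\alpha)<0$.
\item If $\beta$ is not a vertex and has exactly one positive entry, then $\Delta(\alpha)>0$.
\item If $\beta=e_a$, then $\Delta(\alpha)=0$, and $\partial_{e_i-e_j}\Delta(\alpha)>0$ for all $i\in B_a$ and $j\notin B_a$.
\end{enumerate}
\end{thm}

For the partition into singletons, these are the strict inequalities between the multivariate R\'enyi divergences of finite order and the Kullback--Leibler divergences that appear in~\cite{FFHT,Haapasalo}. The other partitions account for all cases of equality.

\begin{proof}
Given a partition, let $E$ have one coordinate for each unordered pair $ab$ of distinct blocks. For $v\in\R^r$, put $\gamma(v)_{ab}\coloneqq(v_a-v_b)^2$. The assignment $v\otimes v\mapsto\gamma(v)$ identifies the symmetric square of $\R^r/\R\mathbf 1$ with $E$. Let $\Gamma$ be the image of the positive definite cone. It consists of the finite sums $\sum_k\gamma(v^k)$ in which the $v^k$ span $\R^r/\R\mathbf 1$.

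Put $P(\alpha)_{ab}\coloneqq-\beta_a\beta_b$. Then $P(\alpha)=0$ exactly when $\beta$ is a vertex, and
\[
q_\beta(v)\coloneqq\ip{P(\alpha)}{\gamma(v)}=\Big(\sum_a\beta_av_a\Big)^2-\sum_a\beta_av_a^2.
\]
In case (a), we have $q_\beta\le0$. In case (b), with $\beta_a>0$, normalizing to $v_a=0$ shows that
\begin{equation}\label{qbeta}
q_\beta(v)\ge\sum_{b\ne a}|\beta_b|(v_b-v_a)^2.
\end{equation}
Any other non-vertex has two positive entries $\beta_a,\beta_b$ and a negative entry $\beta_c$. Then $q_\beta$ is indefinite, since $q_\beta(e_c)>0>q_\beta(\beta_be_a-\beta_ae_b)$.

Suppose that $\mathcal R$ exists. Take a martingale coupling $(\xi,\eta)$ of the likelihood ratio vectors of $\mathcal P\otimes\mathcal R$ and $\mathcal Q\otimes\mathcal R$, and set $\xi_0=\eta_0=1$. Put $i$ and $j$ in the same block if $\eta_i/\xi_i=\eta_j/\xi_j$ almost surely. Let
\[
z(s)\coloneqq(1-s)\xi+s\eta,\qquad v_i(s)\coloneqq(\eta_i-\xi_i)/z_i(s).
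\]
Then $v_i(s)$ is a strictly increasing function of $\eta_i/\xi_i$, the same for all $i$. So $v(s)$ is constant on blocks, and it distinguishes any two blocks with positive probability. Taylor's formula for $z\mapsto z^\alpha=\prod_iz_i^{\alpha_i}$ gives
\[
H_{\mathcal R}(\alpha)\Delta(\alpha)=\E\int_0^1(1-s)\,z(s)^\alpha\,q_\beta(v(s))\,ds.
\]
All terms are integrable, since all real powers of the $\xi_i$ and $\eta_i$ are. Now (a) follows from the definition of $P$, and (b) follows from \eqref{qbeta}. At $\beta=e_a$, the form $q_\beta(v)$ vanishes, and its derivative in the direction $e_a-e_b$ is $(v_a-v_b)^2$. This gives (c).

Conversely, assume (a)--(c). For each $a$, the function $\Delta$ vanishes on the affine subspace defined by $\beta_b=0$ for all $b\ne a$. By Lemma~\ref{division}, $\Delta=\sum_{b\ne a}\beta_b\wh W_{a,b}$ for some $W_{a,b}\in\A$. Multiplying by $\beta_a$ and summing over $a$ gives
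\[
\Delta=\ip P{\wh V_0},\qquad(V_0)_{ab}\coloneqq-W_{a,b}-W_{b,a}.
\]
Condition (a) of Corollary~\ref{solve} holds by the above description of the signs of $q_\beta$.

To check its condition (b), let $\beta=e_a$. For $b\ne a$, the number $u_b\coloneqq\wh V_0(\alpha)_{ab}$ is one of the derivatives in (c), and hence positive. Thus $\sum_{b\ne a}u_b\gamma(e_b)$ lies in $\Gamma$. It differs from $\wh V_0(\alpha)$ only in coordinates $bc$ with $b,c\ne a$. Each of these can be adjusted freely, because the polynomial map $\beta_ae_{bc}-\beta_ce_{ab}$ is orthogonal to $P$ and takes the value $e_{bc}$ at our $\alpha$.

Corollary~\ref{solve} now provides $V$ and $\tau$ with $V\ast\tau$ taking values in $\Gamma$. Let $f(x)=g(e^x)$, where $g$ is smooth and convex with bounded first and second derivatives. Regard $v\in\R^r$ as a function on $\{0,\dots,d\}$ that is constant on blocks, normalized to $v_0=0$. Then
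\[
\ip{P(\partial)f}{\gamma(v)}=\Big(\sum_{i=1}^dv_i\partial_i\Big)^2f-\sum_{i=1}^dv_i^2\partial_if=\sum_{i,j=1}^dv_ie^{x_i}\,v_je^{x_j}\,(\partial_i\partial_jg)(e^x)\ge0.
\]
By \eqref{test}, $e^{X+Z}\cx e^{Y+Z}$ when $Z$ has density $\tau$. This is preserved by translating $Z$, so we may assume $\E e^{Z_i}=1$ for all $i$. Then $\mathcal R\coloneqq(\tau,e^{x_1}\tau,\dots,e^{x_d}\tau)$ is the required experiment.
\end{proof}

\section{Finitely supported walks and multiple-copy majorization}\label{sec_finite}

Let $X$ and $Y$ now be real-valued with finite support. We treat two orders at once:
\begin{itemize}
\item the stochastic order, for which we put $g(x)\coloneqq1_{x>0}$;
\item the two-state Blackwell order $e^X\cx e^Y$, for which we assume $\E e^X=\E e^Y=1$ and put $g(x)\coloneqq(e^x-1)_+$.
\end{itemize}
In both cases, $Y$ dominates $X$ if and only if the compactly supported function
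\[
F(c)\coloneqq\E g(Y-c)-\E g(X-c)
\]
is nonnegative. Its transform $\wh F(t)$ is $\Delta(t)/t$ in the first case and $\Delta(t)/(t(t-1))$ in the second, extended by continuity. So for $\mu\ne\nu$, the catalytic criteria of Theorems~\ref{main} and~\ref{blackwell} both read $\wh F>0$.

\begin{defn}
A number $m$ is a \newterm{tied endpoint} if it is the minimum of both supports or the maximum of both supports, and $\mu\{m\}=\nu\{m\}$. We then write $\Sigma_m$ for the additive monoid generated by $(\supp\mu\cup\supp\nu)-m$.
\end{defn}

The nonzero elements of $\Sigma_m$ all have the same sign, and only finitely many lie in any bounded set.

\begin{thm}\label{finite}
For either order and finitely supported $\mu\ne\nu$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $S_n^Y$ dominates $S_n^X$ for some $n\ge1$.
\item $S_n^Y$ dominates $S_n^X$ for all large $n$.
\item We have $\wh F>0$ on $\R$. Moreover, for every tied endpoint $m$ and every $c$ with $F(c)<0$, there is $u\in\Sigma_m$ with $F(c-u)>0$.
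\end{enumerate}
\end{thm}

Away from tied endpoints, the proof is the large deviation argument of~\cite{AN,MPST}. The new part is the last step.

\begin{proof}
The function corresponding to $S_n^X$ and $S_n^Y$ is
\[
F_n=F\ast H_n,\qquad H_n\coloneqq\sum_{i=0}^{n-1}\mu^{\ast i}\ast\nu^{\ast(n-1-i)}.
\]
Assume (i). Then $F_n\ge0$, and $\wh F_n=\wh F\wh H_n$ is not identically zero. Hence $\wh F>0$. If $m$ is a tied endpoint, then $H_n$ is supported on $(n-1)m+\Sigma_m$ and has an atom at $(n-1)m$. Evaluating $F_n$ at $c+(n-1)m$ gives the rest of (iii).

It remains to prove that (iii) implies (ii). If (ii) fails, then $F_n(c_n)<0$ along a subsequence, and we may assume $c_n/n\to a\in\R$. Write $\Lambda_W\coloneqq\log M_W$.

\emph{Step 1: the limit $a$ is a common endpoint.} In each row of the following table, we have $F_n(c)=\E\varphi(S_n^W-c)-\E\varphi(S_n^{W'}-c)$. The first two rows refer to the stochastic order, the other three to the Blackwell order.
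\[
\begin{array}{c|c|c|c}
\varphi(x)&(W,W')&J&\text{range of }a\\\hline
1_{x\le0}&(X,Y)&(-\infty,0]&a<\Lambda_Y'(0)\\
1_{x>0}&(Y,X)&[0,\infty)&a>\Lambda_X'(0)\\\hline
(1-e^x)_+&(Y,X)&(-\infty,0]&a<\Lambda_X'(0)\\
\min(1,e^x)&(X,Y)&[0,1]&\Lambda_Y'(0)<a<\Lambda_Y'(1)\\
(e^x-1)_+&(Y,X)&[1,\infty)&a>\Lambda_X'(1)
\end{array}
\]
Since $\wh F>0$, the ranges cover $\R$ for each order. Fix a row whose range contains $a$. Then $\Lambda_W>\Lambda_{W'}$ in the interior of $J$. At each finite endpoint of $J$, the two functions agree, and $\Lambda_{W'}(t)-ta$ has negative inward derivative.

Put $I_W\coloneqq\inf_{t\in J}(\Lambda_W(t)-ta)$, and define $I_{W'}$ likewise. By the previous two sentences, $I_W>I_{W'}$ whenever the infimum $I_W$ is attained. Since $\varphi(x)\le e^{tx}$ for $t\in J$,
\[
\limsup\tfrac1n\log\E\varphi(S_n^{W'}-c_n)\le I_{W'}.
\]
Suppose that $J$ is bounded, or that $J$ is unbounded below and $a>\min W$, or that $J$ is unbounded above and $a<\max W$. Then $I_W$ is attained. The lower bound in Cram\'er's theorem~\cite[Theorem~2.2.3]{DZ}, together with Legendre duality, gives
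\[
\liminf\tfrac1n\log\E\varphi(S_n^W-c_n)\ge I_W,
\]
which contradicts $F_n(c_n)<0$.

So $J$ is unbounded. If it is unbounded below, then $\Lambda_W\ge\Lambda_{W'}$ on $J$ gives $\min W\le\min W'$, and $F_n(c_n)<0$ gives $\min W'\le a$. Since $a\le\min W$, all three are equal. If $J$ is unbounded above, then $a$ is likewise the common maximum. Write $m\coloneqq a$.

\emph{Step 2: the endpoint is tied.} Let $p\coloneqq\P[W=m]$ and $p'\coloneqq\P[W'=m]$. Letting $|t|\to\infty$ in $J$ gives $p\ge p'$. By Chernoff's bound, $\varphi(S_n^{W'}-c_n)$ is nonzero with probability at most $(p'+o(1))^n$. Since $\varphi$ is monotone,
\[
F_n(c_n)\ge\varphi(nm-c_n)\big(p^n-(p'+o(1))^n\big).
\]
Hence $p=p'$.

\emph{Step 3: the tied endpoint.} Write $\mu=p\,\delta_m\ast(\delta_0+A)$ and $\nu=p\,\delta_m\ast(\delta_0+B)$, where $A$ and $B$ are positive measures on $\Sigma_m\setminus\{0\}$. By the binomial theorem,
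\[
H_n=p^{n-1}\delta_{(n-1)m}\ast G_n,\qquad G_n\coloneqq\sum_{i,j\ge0}\binom n{i+j+1}A^{\ast i}\ast B^{\ast j}.
\]
Put $c_n'\coloneqq c_n-(n-1)m=o(n)$. Since $F$ has compact support, there is $\ell_n=o(n)$ such that $F(c_n'-z)=0$ for $|z|>\ell_n$.

A term of degree $k$ in $A$ and $B$ can charge $[-\ell_n,\ell_n]$ only if $k=O(\ell_n)$. Its coefficient is $\binom n{k+1}$ in $G_n$, and at most $\binom nk$ in each of $A\ast G_n$ and $B\ast G_n$. The ratio $\binom nk/\binom n{k+1}=(k+1)/(n-k)$ tends to zero uniformly in these $k$. Therefore
\begin{equation}\label{shift}
G_n\{z-u\}\le o(1)\,G_n\{z\}\qquad\text{uniformly for }|z|\le\ell_n
\end{equation}
whenever $u$ is an atom of $A+B$. All these atoms have the same sign, so iteration gives \eqref{shift} for each fixed $u\in\Sigma_m\setminus\{0\}$.

Let $F_+$ and $F_-$ be the positive and negative parts of $F$. By (iii), there is a finite set $T\subseteq\Sigma_m\setminus\{0\}$ such that $\widetilde F\coloneqq\sum_{u\in T}F_+(\cdot-u)$ is positive wherever $F_-$ is. We claim that $F_-\le C\widetilde F$ for some $C$. For the stochastic order, both functions take finitely many values. For the Blackwell order, both are continuous, compactly supported and piecewise affine in $e^{-c}$, so it suffices to choose $C$ for the finitely many breakpoints. Now \eqref{shift} gives
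\[
(F_-\ast G_n)(c_n')\le C\sum_{u\in T}\sum_zF_+(c_n'-z)\,G_n\{z-u\}\le o(1)\,(F_+\ast G_n)(c_n').
\]
Thus $F_n(c_n)\ge0$ for large $n$, which is a contradiction.
\end{proof}

\begin{ex}
For the stochastic order, take $\mu=\frac14(\delta_0+\delta_3+2\delta_5)$ and $\nu=\frac14(\delta_0+2\delta_4+\delta_6)$. Then $4\Delta(t)=e^{3t}(e^t-1)(e^{2t}-e^t+1)$, so a catalyst exists. The condition at the tied endpoint $0$ fails for $c=4$, and indeed $\P[S_n^X>4]-\P[S_n^Y>4]=n4^{-n}$. This also shows that Theorem~\ref{asym}(b) needs an assumption on the supports.
\end{ex}

\begin{cor}\label{mixture}
For either order and finitely supported $\nu$, the set of finitely supported $\mu$ such that $\nu^{\ast n}$ dominates $\mu^{\ast n}$ for some $n$ is convex.
\end{cor}

\begin{proof}
Let $\mu=(1-s)\mu_1+s\mu_2$, with $0<s<1$ and with $\mu_1,\mu_2$ in the set. Write $F^i$ and $\Delta^i$ for the functions associated with $(\mu_i,\nu)$. Then $F=(1-s)F^1+sF^2$, so $\wh F>0$ unless $\mu_1=\mu_2=\nu$.

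Let $m$ be a tied endpoint for $(\mu,\nu)$. Let $t\to-\infty$ if $m$ is the minimum, and $t\to+\infty$ if it is the maximum. The limit of $e^{-tm}\Delta^i(t)$ is $-\infty$ if $\mu_i$ has mass beyond $m$, and $\nu\{m\}-\mu_i\{m\}$ otherwise. The two limits are both nonnegative or both nonpositive, since $\wh F^i\ge0$. Their weighted average is zero, so both vanish. Hence $m$ is tied for both pairs.

Suppose that $F(c)<0$. Among the $u\in\Sigma_m$ for which $F^1$ or $F^2$ is nonzero at $c-u$, choose one with $|u|$ maximal. The monoids of the two pairs are contained in $\Sigma_m$. So Theorem~\ref{finite}(iii) and maximality show that $F^1(c-u)\ge0$ and $F^2(c-u)\ge0$. Hence $F(c-u)>0$, and Theorem~\ref{finite} applies to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_maj}]
Comparing smallest entries shows that every $x\in M_d(y)$ has positive entries. Let $I$ be uniform on $\{1,\dots,d\}$, and put $X\coloneqq\log(d\,x_I)$ and $Y\coloneqq\log(d\,y_I)$. Then $x^{\otimes n}\prec y^{\otimes n}$ is equivalent to $e^{S_n^X}\cx e^{S_n^Y}$. So Theorem~\ref{finite} characterizes $M_d(y)$ and gives the second claim.

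For convexity, let $x=(1-s)x^1+sx^2$ with $x^1,x^2\in M_d(y)$. Let $J\in\{1,2\}$ be independent of $I$ with $\P[J=2]=s$, and put $X'\coloneqq\log(d\,x^J_I)$. Then $e^X=\E[e^{X'}\mid I]$. By Jensen's inequality and Corollary~\ref{mixture},
\[
e^{S_n^X}\cx e^{S_n^{X'}}\cx e^{S_n^Y}
\]
for some $n$. Hence $x\in M_d(y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} G.~Aubrun and I.~Nechita. Stochastic domination for iterated convolutions and catalytic majorization. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45, 2009. arXiv:0707.0211.

\bibitem{Blackwell} D.~Blackwell. Equivalent comparisons of experiments. \emph{Ann. Math. Statist.} 24, 1953.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{DE} H.~G.~Diamond and M.~Ess\'en. Functions with non-negative convolutions. \emph{J. Math. Anal. Appl.} 63, 1978.

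\bibitem{EMT} M.~Einsiedler, R.~Mouat and S.~Tuncel. When does a submodule of $(\R[x_1,\dots,x_k])^n$ contain a positive element? \emph{Monatsh. Math.} 140, 2003.

\bibitem{FFHT} M.~U.~Farooq, T.~Fritz, E.~Haapasalo and M.~Tomamichel. Matrix majorization in large samples. \emph{IEEE Trans. Inform. Theory} 70, 2024. arXiv:2301.07353.

\bibitem{FDY} Y.~Feng, R.~Duan and M.~Ying. Relation between catalyst-assisted transformation and multiple-copy transformation for bipartite pure states. \emph{Phys. Rev. A} 74, 2006.

\bibitem{VSS} T.~Fritz. Abstract Vergleichsstellens\"atze for preordered semifields and semirings II. arXiv:2112.05949.

\bibitem{Fritz} T.~Fritz. Characterizing the asymptotic and catalytic stochastic orders on topological abelian groups. arXiv:2004.13655.

\bibitem{Haapasalo} E.~Haapasalo. Multivariate majorization of continuous statistical experiments. arXiv:2606.31296.

\bibitem{KV} O.~M.~Katkova and A.~M.~Vishnyakova. A continual analogue of a theorem by M.~Fekete and G.~P\'olya. Preprint, Kharkov, 2001.

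\bibitem{Klimesh} M.~Klimesh. Inequalities that collectively completely characterize the catalytic majorization relation. arXiv:0709.3680.

\bibitem{MPST} X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz. From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89, 2021. arXiv:1906.02838.

\bibitem{MAS} X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz. Monotone additive statistics. \emph{Econometrica} 92, 2024. arXiv:2102.00618.

\bibitem{PST} L.~Pomatto, P.~Strack and O.~Tamuz. Stochastic dominance under independent noise. \emph{J. Polit. Econ.} 128, 2020. arXiv:1807.06927.

\bibitem{Rockafellar} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{RS} I.~Z.~Ruzsa and G.~J.~Sz\'ekely. \emph{Algebraic Probability Theory}. Wiley, 1988.

\bibitem{Strassen} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.

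\bibitem{Turgut} S.~Turgut. Catalytic transformations for bipartite pure states. \emph{J. Phys. A} 40, 2007.

\end{thebibliography}

\end{document}
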